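\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{The relations among the $\xi,\zeta$-Dunford-Pettis properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey proved that the operator ideals $\fM_{\xi,\zeta}$, which grade the Dunford-Pettis property by two ordinals, are distinct. We show that their space ideals are distinct as well. In fact, for all countable $\alpha,\beta>0$ there is a separable Banach space which has the $\xi,\zeta$-Dunford-Pettis property exactly when $\xi<\alpha$ or $\zeta<\beta$. The proof converts an arbitrary operator into a Banach space with the same Dunford-Pettis properties. We then determine every pattern of membership which a Banach space can have in the classes $\sM_{\xi,\zeta}$, their hereditary versions, and the classes $\sG_{\xi,\zeta}$, taken together. We solve the same problem for the operator ideals $\fM_{\xi,\zeta}$ and $\fG_{\xi,\zeta}$.
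\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \textbf{Dunford-Pettis property} if $x_n^*(x_n)\to0$ whenever $(x_n)\subset X$ and $(x_n^*)\subset X^*$ are weakly null. The classical examples are the $L_1(\mu)$ and $C(K)$ spaces. The property can be graded by restricting the sequences which are tested. Argyros, Mercourakis, and Tsarpalias \cite{AMT} sorted weakly null sequences by the complexity of the averages needed to make them small in norm. In their hierarchy each weakly null sequence $\bx$ has a countable \emph{order} $o(\bx)$, and $\bx$ is called $\xi$-\emph{weakly null} if $o(\bx)\leqslant\xi$. The sequences of order $0$ are the norm null ones.

Causey \cite{C} used this hierarchy to define two families of operator ideals. For $0<\xi,\zeta\leqslant\omega_1$, an operator $A:X\to Y$ belongs to $\fM_{\xi,\zeta}$ if $y_n^*(Ax_n)\to0$ for all $\xi$-weakly null $(x_n)\subset X$ and $\zeta$-weakly null $(y_n^*)\subset Y^*$. For $0\leqslant\xi,\zeta\leqslant\omega_1$, it belongs to $\fG_{\xi,\zeta}$ if it maps $\xi$-weakly null sequences to $\zeta$-weakly null sequences. We write $X\in\sM_{\xi,\zeta}$ or $X\in\sG_{\xi,\zeta}$ when the identity of $X$ lies in the corresponding ideal. The classes $\sM_{1,\omega_1}$ and $\sM_{\omega_1,\zeta}$ appeared earlier in \cite{GG} and \cite{AG}, and the $\xi$-Schur spaces $\sG_{\xi,0}$ in \cite{CN}.

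The first main theorem of \cite{C} states that the ideals $\fM_{\xi,\zeta}$ are pairwise distinct. For spaces, the known results point toward many coincidences. The first $\xi$ at which a space leaves $\sG_{\xi,0}$ is a power of $\omega$ \cite{CN}. The property of being \emph{hereditarily} $\sM_{\xi,\zeta}$, meaning that all closed subspaces lie in $\sM_{\xi,\zeta}$, does not change when either index moves within an interval $(\omega^\delta,\omega^{\delta+1})$ \cite[Theorem 4.11]{C}. The spaces exhibited in \cite{C} leave the classes $\sM_{\xi,\zeta}$ at indices of the form $\omega^\delta$ or $\omega^\delta+1$, and \cite[Remark 4.12]{C} asserts that the same is true of every Banach space. We show that this assertion fails without the hereditary hypothesis, and that no coincidences occur at all. For an operator $A$, let
$$\Delta(A)=\{(\xi,\zeta)\in[1,\omega_1)^2: A\notin\fM_{\xi,\zeta}\},$$
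and let $\Delta(X)=\Delta(I_X)$. This is an \emph{upper set}: it is closed under increasing either coordinate.

\begin{theorem}\label{A}
Every upper set in $[1,\omega_1)^2$ equals $\Delta(X)$ for some separable Banach space $X$. In particular, for all $0<\alpha,\beta<\omega_1$ there is a separable space $X_{\alpha,\beta}$ such that, for $0<\xi,\zeta\leqslant\omega_1$,
$$X_{\alpha,\beta}\in\sM_{\xi,\zeta}\quad\text{if and only if}\quad \xi<\alpha\ \text{ or }\ \zeta<\beta.$$
Consequently $\sM_{\xi,\zeta}\subset\sM_{\xi',\zeta'}$ if and only if $\xi'\leqslant\xi$ and $\zeta'\leqslant\zeta$.
\end{theorem}

The passage from operators to spaces is made by the following general result.

\begin{theorem}\label{B}
For every operator $A:Y\to Z$ there is a Banach space $X\supset Y$ such that
\begin{enumerate}[(i)]
\item for every weakly null $(x_n)\subset X$ there is $(y_n)\subset Y$ with $\|x_n-y_n\|\to0$,
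\item for all $0<\xi,\zeta\leqslant\omega_1$, $X\in\sM_{\xi,\zeta}$ if and only if $A\in\fM_{\xi,\zeta}$.
\end{enumerate}
If $Y$ and $Z$ are separable, $X$ can be taken separable.
\end{theorem}

The classes $\sG_{\xi,\zeta}$ and the hereditary classes do satisfy non-trivial relations. Some were found in \cite[Section 4]{C}, where the two subfamilies $\sG_{\zeta+\omega^\gamma,\zeta}$ and $\sG_{\omega^\gamma+\zeta,\zeta}$ were analyzed. We give the complete list, together with all relations linking the three families. Let $\Omega(X)$ be the set of orders of weakly null sequences in $X$. Let $h(X)$ be the least countable $\zeta\geqslant1$ such that $X$ is not hereditarily $\sM_{1,\zeta}$. If there is none, let $h(X)=\infty$, a symbol larger than every ordinal. These invariants carry all of the information in question, since
\begin{align}
X\in\sM_{\xi,\zeta}&\iff\Delta(X)\cap([1,\xi]\times[1,\zeta])=\varnothing,\label{d1}\\
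X\in\sG_{\xi,\zeta}&\iff\Omega(X)\cap(\zeta,\xi]=\varnothing,\label{d2}\\
X\text{ is hereditarily }\sM_{\xi,\zeta}&\iff\Omega(X)\cap[2,\xi]=\varnothing\text{ and }\zeta<h(X).\label{d3}
\end{align}
The first two equivalences are immediate, and the third is proved in Lemma \ref{her}. We call $\tau$ a \emph{tail} of $\xi$ if $\xi=\gamma+\tau$ for some ordinal $\gamma$. The minimal members of an upper set are its \emph{corners}.

\begin{theorem}\label{Cthm}
Let $\Omega\subset[0,\omega_1)$, $U\subset[1,\omega_1)^2$, and $h\in[1,\omega_1)\cup\{\infty\}$. There is a Banach space $X$ with $\Omega(X)=\Omega$, $\Delta(X)=U$, and $h(X)=h$ if and only if the following hold.
\begin{enumerate}[(i)]
\item $\Omega$ contains $0$, the tails of its members, and the suprema of its countable subsets.
\item $U$ is an upper set, and $\alpha\in\Omega$ for every corner $(\alpha,\beta)$ of $U$.
\item If $h\neq\infty$, then $1\in\Omega$ and $h$ has the form $\omega^\delta$ or $\omega^\delta+1$.
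\item $h\leqslant\beta$ whenever $(1,\beta)\in U$.
\end{enumerate}
If $\Omega$ is countable, $X$ can be taken separable.
\end{theorem}

Our last theorem does the same for operators, and so strengthens both distinctness theorems in the introduction of \cite{C}. For $\xi<\omega_1$, let $f_A(\xi)$ be the least $\zeta$ such that $A\in\fG_{\xi,\zeta}$.

\begin{theorem}\label{D}
Let $f:[0,\omega_1)\to[0,\omega_1)$ and $U\subset[1,\omega_1)^2$. There is an operator $A$ with $f_A=f$ and $\Delta(A)=U$ if and only if
\begin{enumerate}[(i)]
\item $f$ is non-decreasing, $f(0)=0$, and $f(\gamma+\xi)\leqslant\gamma+f(\xi)$ for all $\gamma,\xi<\omega_1$,
\item $U$ is an upper set, and $f(\alpha)>0$ whenever $(\alpha,\beta)\in U$.
\end{enumerate}
\end{theorem}

The necessity of the conditions in Theorems \ref{Cthm} and \ref{D} follows quickly from \cite{C}. The new point is that there are no others. The proof of Theorem \ref{B} rests on the embedding theorem of Bourgain and Pisier \cite{BP}, extended to non-separable spaces by Lopez-Abad \cite{LA}. The idea of making an operator surjective by adding $\ell_1$ to its domain comes from \cite{O} and \cite{CG}, and is also used in \cite{C}. Push-outs and the splitting of dual sequences are standard tools in three-space problems. For the Dunford-Pettis property in that setting, see \cite{CS}.

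\section{Combinatorics}

All Banach spaces are real. Numbered references to \cite{C} are to the arXiv version.

\subsection{Regular families}

For finite sets $E,F\subset\nn$, $E<F$ means that every member of $E$ is less than every member of $F$. Throughout, $I_1<I_2<\ldots$ denote non-empty finite sets, so that $\min I_n\geqslant n$. A family of finite subsets of $\nn$ is \emph{regular} if it is compact in $2^\nn$, closed under subsets, and closed under spreads (moving the elements of a set to the right, keeping their order). We also require that it contain all singletons. We write $CB(\cF)$ for its Cantor-Bendixson index. For regular $\cF,\cG$, the family $\cF[\cG]$ consists of $\varnothing$ and all unions of non-empty sets $E_1<\ldots<E_d$ in $\cG$ with $\{\min E_i:i\leqslant d\}\in\cF$.

The Schreier families are $\cS_0=\{F:|F|\leqslant1\}$, $\cS_1=\{\varnothing\}\cup\{F:|F|\leqslant\min F\}$, and $\cS_{\xi+1}=\cS_1[\cS_\xi]$. For a limit ordinal $\xi$ one fixes successor ordinals $\xi_l\uparrow\xi$ with $\cS_{\xi_l}\subset\cS_{\xi_{l+1}}$, and a non-empty $F$ lies in $\cS_\xi$ if and only if $F\in\cS_{\xi_{\min F}}$. We use the following facts, for which see \cite[Proposition 2.1]{C}.

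\begin{proposition}\label{fam}
\begin{enumerate}[(i)]
\item $\cS_\xi$ is regular and $CB(\cS_\xi)=\omega^\xi+1$. If $\xi\geqslant1$, then $\cS_1\subset\cS_\xi$.
\item If $\gamma\leqslant\xi$, every member of $\cS_\gamma$ with sufficiently large minimum lies in $\cS_\xi$.
\item If $\cF,\cG$ are regular, $CB(\cF)=\mu+1$, and $CB(\cG)=\kappa+1$, then $\cF[\cG]$ is regular and has index $\kappa\mu+1$.
\end{enumerate}
\end{proposition}

For a scalar sequence $y$ and $E\subset\nn$, let $Ey$ agree with $y$ on $E$ and vanish elsewhere. Put
$$\|y\|_\cF=\sup_{E\in\cF}\|Ey\|_{\ell_1},\qquad \|y\|_\xi=\|y\|_{\cS_\xi}.$$
Thus $\|\cdot\|_0$ is the supremum norm. The completions of $c_{00}$ in these norms are $X_\cF$ and the Schreier space $X_\xi$.

The next families are needed only for the hereditary properties. Fix a countable ordinal $\lambda=\omega^\delta$. For $l\in\nn$, let $\cR_l=\{F:|F|\leqslant l\}$ if $\lambda=1$, and let $\cR_l=\cS_{\lambda_l}$ otherwise. These families increase with $l$, and $F\in\cR_{\min F}$ for each non-empty $F\in\cS_\lambda$. Define
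$$\cG_0=\cS_0,\qquad \cG_k=\cR_k[\cG_{k-1}]\cup\{E\cup F:E,F\in\cG_{k-1}\},\qquad \cH=\{\varnothing\}\cup\{F\neq\varnothing:F\in\cG_{\min F}\}.$$

\begin{lemma}\label{G}
\begin{enumerate}[(i)]
\item The families $\cG_k$ are regular, increase with $k$, and satisfy $CB(\cG_k)<\omega^\lambda$. The family $\cH$ is regular, contains $\cS_\lambda$, and satisfies $CB(\cH)\leqslant\omega^\lambda+1$.
\item If $G\in\cR_l$, $I_1<I_2<\ldots$, and $E_n\subset I_n$ are members of $\cG_k$, then $\bigcup_{n\in G}E_n\in\cG_{\max\{k+1,l\}}$.
\item For $y\in c_{00}$ and $k\leqslant m$, there is $E\in\cG_m$ with $\|y-Ey\|_{\cG_k}\leqslant2^{k-m}\|y\|_{\cG_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Regularity and monotonicity follow from the definitions, and $\cR_k\subset\cG_k$ gives $\cS_\lambda\subset\cH$. The ordinals below $\omega^\lambda=\omega^{\omega^\delta}$ are closed under products and natural sums. The family $\{E\cup F:E,F\in\cG_{k-1}\}$ is a continuous image of $\cG_{k-1}\times\cG_{k-1}$, so its index is at most the natural sum of $CB(\cG_{k-1})$ with itself. Induction and Proposition \ref{fam}$(iii)$ now give $CB(\cG_k)<\omega^\lambda$. The members of $\cH$ with minimum $k$ form a clopen subset of $\cH$ contained in $\cG_k$. Hence the derived set of $\cH$ of order $\omega^\lambda$ is contained in $\{\varnothing\}$.

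$(ii)$ The minima of the non-empty sets $E_n$, $n\in G$, form a spread of a subset of $G$. So the union lies in $\cR_l[\cG_k]$.

$(iii)$ Choose $2^{m-k}$ disjoint members of $\cG_k$ one at a time, each carrying as much as possible of the remaining $\ell_1$ mass of $y$. Their union $E$ lies in $\cG_m$, and each of them carries mass at least $\|y-Ey\|_{\cG_k}$.
\end{proof}

\subsection{Orders and $c_0^\zeta$ estimates}

A bounded sequence $(x_n)$ is an $\ell_1^\xi$-\emph{spreading model} if there is $\ee>0$ such that $\|\sum_{n\in F}a_nx_n\|\geqslant\ee\sum_{n\in F}|a_n|$ for all $F\in\cS_\xi$ and all scalars $a_n$. This property passes to subsequences. For $\xi<\omega_1$, a weakly null sequence is $\xi$-\emph{weakly null} if no subsequence is an $\ell_1^\xi$-spreading model. Its order is the least such $\xi$. Every weakly null sequence is called $\omega_1$-weakly null.

The following facts originate in \cite{AMT}. See \cite[Section 3]{CN} for $(i)$, and \cite[Theorem 2.5 and Remark 2.6]{C}, with the discussion preceding them, for $(ii)$ and $(iii)$.

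\begin{proposition}\label{ord}
\begin{enumerate}[(i)]
\item Every weakly null $\bx$ has a countable order, and $\bx$ is $\xi$-weakly null if and only if $o(\bx)\leqslant\xi$. Taking subsequences or applying operators does not increase the order.
\item $o(\bx+\mathbf y)\leqslant\max\{o(\bx),o(\mathbf y)\}$.
\item If $\cF$ is regular and $CB(\cF)\leqslant\omega^\xi$, the unit vector basis $(e_n)$ of $X_\cF$ is $\xi$-weakly null.
\end{enumerate}
\end{proposition}

A weakly null sequence $\bx=(x_n)$ in an $\ell_1$ sum, with coordinate projections $P_i$, has \emph{uniformly small tails}: for each $\ee>0$ there is a finite set $\Lambda$ with $\sup_n\sum_{i\notin\Lambda}\|P_ix_n\|<\ee$. This is a standard gliding hump fact \cite[Fact 3.14]{C}.

\begin{lemma}\label{sum}
If $\bx$ is weakly null in an $\ell_1$ sum, then $o(\bx)=\sup_io(P_i\bx)$, and only countably many terms of this supremum are non-zero.
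\end{lemma}

\begin{proof}
The sequence is supported on countably many coordinates. Let $\xi$ be the supremum, so that $\xi\leqslant o(\bx)$. Suppose a subsequence is an $\ell_1^\xi$-spreading model with constant $2\ee$. With $\Lambda$ as above, its image under $\sum_{i\in\Lambda}P_i$ is an $\ell_1^\xi$-spreading model with constant $\ee$. This contradicts Proposition \ref{ord}$(ii)$.
\end{proof}

For $0<\zeta\leqslant\omega_1$, we say $(x_n)$ has an \emph{upper $c_0^\zeta$ estimate} if
$$\sup\Bigl\{\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|:F\in\cS_\zeta,\ |a_n|\leqslant1\Bigr\}<\infty,$$
where $\cS_{\omega_1}$ denotes the family of all finite sets. This property passes to subsequences, and it implies that $(x_n)$ is $1$-weakly null. The next lemma is the easy half of the duality studied in \cite{AG}.

\begin{lemma}\label{dual}
Let $0<\zeta<\omega_1$. If $(g_n)\subset V$ has an upper $c_0^\zeta$ estimate and $(y_n)\subset V^*$ is $\zeta$-weakly null, then $y_n(g_n)\to0$.
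\end{lemma}

\begin{proof}
Suppose not. Both sequences are weakly null, so we may pass to a subsequence and assume that $|y_n(g_n)|\geqslant2\ee$ and $\sum_{m\neq n}|y_n(g_m)|\leqslant\ee$ for all $n$ and some $\ee>0$. Given $F\in\cS_\zeta$ and scalars $a_n$, choose signs $\theta_n$ with $\theta_na_ny_n(g_n)\geqslant0$. Then $\sum_{n\in F}a_ny_n$ takes a value at least $\ee\sum_{n\in F}|a_n|$ at $\sum_{m\in F}\theta_mg_m$. The latter vectors are uniformly bounded, so $(y_n)$ is an $\ell_1^\zeta$-spreading model, a contradiction.
\end{proof}

\subsection{Weighted sums of Schreier norms}

A \emph{system} is a non-empty countable collection $(\cF_i,w_i)_i$ of regular families and positive weights with $\sum_iw_i<\infty$. Let $\widehat W$ be the space of scalar sequences $y$ with
$$\|y\|=\sum_iw_i\|y\|_{\cF_i}<\infty.$$
Let $W$ be the closure of $c_{00}$ in $\widehat W$, and let $V$ be the closed span of the coordinate functionals $e_n^*$ in $W^*$. The basis $(e_n)$ of $W$ is $1$-unconditional, and $\|y\|=\sup_N\|[1,N]y\|$ by monotone convergence. Therefore $V^*=\widehat W$ under the natural pairing. The map $y\mapsto(w_iy)_i$ embeds $W$ isometrically in $(\oplus_iX_{\cF_i})_{\ell_1}$.

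\begin{lemma}\label{sys}
\begin{enumerate}[(i)]
\item If $CB(\cF_i)\leqslant\omega^\xi$ for all $i$, then $(e_n)$ is $\xi$-weakly null in $W$.
\item Let $0<\zeta<\omega_1$, let $\cG$ be regular, and suppose $\cS_\zeta[\cG]\subset\cF_i$ for some $i$. If $(y_n)\subset\widehat W$ is $\zeta$-weakly null and $I_1<I_2<\ldots$, then $\|I_ny_n\|_\cG\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The image of $(e_n)$ in the $\ell_1$ sum is weakly null in each coordinate and has uniformly small tails. So it is weakly null, and Lemma \ref{sum} and Proposition \ref{ord}$(iii)$ apply.

$(ii)$ Choose $E_n\subset I_n$ in $\cG$ and $g_n=\sum_{k\in E_n}\pm e_k^*$ with $y_n(g_n)=\|I_ny_n\|_\cG$. For $G\in\cS_\zeta$ we have $\bigcup_{n\in G}E_n\in\cF_i$. Hence $(g_n)\subset V$ has an upper $c_0^\zeta$ estimate with constant $1/w_i$. Apply Lemma \ref{dual}.
\end{proof}

For $0<\xi<\omega_1$, let $\widehat W_\xi$, $W_\xi$, $V_\xi$ be the spaces given by a system $(\cS_\gamma,w_\gamma)_{\gamma<\xi}$. Any summable positive weights will do. The orders in $W_\xi$ can be read off from those in the Schreier spaces, which are known (see also \cite{BCF}). For $\gamma\leqslant\eta$, let $\eta-\gamma$ be the ordinal satisfying $\gamma+(\eta-\gamma)=\eta$.

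\begin{theorem}[{\cite[Theorem 2.14]{C}}]\label{sch}
Let $\bx=(x_n)$ be weakly null and not norm null in $X_\eta$, and let $\gamma\leqslant\eta$ be least with $\limsup_n\|x_n\|_\gamma>0$. Then $o(\bx)=(\eta-\gamma)+1$.
\end{theorem}

\begin{proposition}\label{W}
Let $\bx=(x_n)$ be weakly null in $W_\xi$. Let $\gamma<\xi$ be least with $\limsup_n\|x_n\|_\gamma>0$, and let $\gamma=\xi$ if there is no such ordinal. Then $\gamma+o(\bx)=\xi$. In particular, $(e_n)$ has order $\xi$, and every member of $\Omega(W_\xi)$ is a tail of $\xi$.
\end{proposition}

\begin{proof}
For $\eta<\gamma$, the sequence is norm null in $X_\eta$. For $\gamma\leqslant\eta<\xi$, it has order $(\eta-\gamma)+1$ in $X_\eta$, by Proposition \ref{fam}$(ii)$ and Theorem \ref{sch}. As $\eta$ runs through $[\gamma,\xi)$, the ordinal $\eta-\gamma$ runs through $[0,\xi-\gamma)$. Lemma \ref{sum} gives $o(\bx)=\xi-\gamma$.
\end{proof}

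\section{Operator ideals}

\subsection{Basic facts}

Each $\fM_{\xi,\zeta}$ is an operator ideal \cite[Theorem 3.13]{C}. Thus $\Delta(BAC)\subset\Delta(A)$, and $\Delta$ of a finite direct sum of operators is the union of the sets $\Delta$ of the summands. Since all orders are countable, \eqref{d1} holds for operators as well as for spaces, including when an index equals $\omega_1$.

Write $Q(\alpha,\beta)=[\alpha,\omega_1)\times[\beta,\omega_1)$. An upper set $U$ is the union of the sets $Q(\alpha,\beta)$ over its corners. There are only finitely many corners, since listing them by increasing first coordinate makes the second coordinates strictly decrease.

We also need the following consequence of averaging.

\begin{proposition}[{\cite[Corollary 3.2]{C}}]\label{add}
For $\gamma,\xi,\zeta<\omega_1$, $\fG_{\xi,\zeta}\subset\fG_{\gamma+\xi,\gamma+\zeta}$.
\end{proposition}

\subsection{Examples}

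Formal identities between Schreier-type spaces were used in \cite[Theorem 3.6]{C} to control one index at a time. By factoring through $\ell_2$ we can control both.

\begin{lemma}\label{l2}
Let $2\leqslant\alpha<\omega_1$. The inclusion $\widehat W_\alpha\to\ell_2$ is bounded, and it maps sequences of order less than $\alpha$ to norm null sequences.
\end{lemma}

\begin{proof}
In any set of $k$ positive integers, the largest $\lceil k/2\rceil$ form a member of $\cS_1$. So the decreasing rearrangement of $|y|$, for $y\in c_{00}$, satisfies $y_k^\#\leqslant2\|y\|_{\cS_1}/k$. It follows that
\begin{equation}\label{int}
\|y\|_{\ell_2}^2\leqslant\|y\|_0^{1/2}\sum_k(y_k^\#)^{3/2}\leqslant8\|y\|_0^{1/2}\|y\|_{\cS_1}^{3/2}.
\end{equation}
By truncation this holds on $\widehat W_\alpha$, whose norm dominates both norms on the right.

Let $(y_n)\subset\widehat W_\alpha$ be $\zeta$-weakly null, where $1\leqslant\zeta<\alpha$. It tends to zero coordinatewise. If $\|y_n\|_0\not\to0$, then along a subsequence $|y_n(k_n)|\geqslant\ee>0$ for some $k_1<k_2<\ldots$. This contradicts Lemma \ref{sys}$(ii)$ with $\cG=\cS_0$. Thus $\|y_n\|_0\to0$, and \eqref{int} gives $\|y_n\|_{\ell_2}\to0$.
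\end{proof}

For $0<\alpha,\beta<\omega_1$, let $A_{\alpha,\beta}$ be the composition of formal identities
$$W_\alpha\longrightarrow\ell_2\longrightarrow V_\beta.$$
In this definition we replace $W_\alpha$ by $\ell_2$ if $\alpha=1$, and $V_\beta$ by $\ell_2$ if $\beta=1$. Both maps are bounded, by Lemma \ref{l2} and duality.

\begin{theorem}\label{quad}
$\Delta(A_{\alpha,\beta})=Q(\alpha,\beta)$. Moreover, $A_{\alpha,\beta}$ maps sequences of order less than $\alpha$ to norm null sequences, and all weakly null sequences to $1$-weakly null sequences.
\end{theorem}

\begin{proof}
The second statement follows from Lemma \ref{l2} and the fact that weakly null sequences in $\ell_2$ are $1$-weakly null. For $\beta\geqslant2$, the adjoint factors through the inclusion $\widehat W_\beta\to\ell_2$. So for every $\beta$, it maps sequences of order less than $\beta$ to norm null sequences. Hence $A_{\alpha,\beta}\in\fM_{\xi,\zeta}$ whenever $\xi<\alpha$ or $\zeta<\beta$.

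By Lemma \ref{sys}$(i)$, the unit vectors are $\alpha$-weakly null in the domain and $\beta$-weakly null in the dual of the range space. Their pairing through $A_{\alpha,\beta}$ is constantly $1$, so $(\alpha,\beta)\in\Delta(A_{\alpha,\beta})$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{D}]
The function $f_A$ is non-decreasing and vanishes at $0$, and Proposition \ref{add} gives the inequality in $(i)$. If $f_A(\alpha)=0$, then $A\in\fM_{\alpha,\omega_1}$. So the conditions are necessary.

Conversely, assume $(i)$ and $(ii)$. Then $f(\xi)\leqslant\xi+f(0)=\xi$. For each $\xi$ with $\eta=f(\xi)>0$, let $J_\xi:W_\xi\to W_\eta$ be the formal identity, where the weights of $W_\eta$ are taken from those of $W_\xi$. Thus $\|J_\xi\|\leqslant1$. Let $\bx$ be weakly null in $W_\xi$, and let $\gamma$ be as in Proposition \ref{W}. If $\gamma\geqslant\eta$, that proposition gives $o(J_\xi\bx)=0$. If $\gamma<\eta$, it gives
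$$\gamma+o(J_\xi\bx)=\eta=f(\gamma+o(\bx))\leqslant\gamma+f(o(\bx)).$$
In either case $o(J_\xi\bx)\leqslant f(o(\bx))$. Also, $J_\xi$ maps the basis, which has order $\xi$, to a sequence of order $f(\xi)$. By Lemma \ref{sum} and the monotonicity of $f$, the $\ell_1$ sum $J$ of the operators $J_\xi$ satisfies $f_J=f$.

Follow $J$ by an isometric embedding into a space $\ell_\infty(\Gamma)$. This does not change $f_J$, and it makes $\Delta(J)$ empty, since $\ell_\infty(\Gamma)$ has the Dunford-Pettis property. Let $A$ be the direct sum of this operator and the operators $A_{\alpha,\beta}$, where $(\alpha,\beta)$ runs through the corners of $U$. By Theorem \ref{quad}, $\Delta(A)=U$. The same theorem and $(ii)$ give $f_{A_{\alpha,\beta}}\leqslant f$ for each corner, so $f_A=f$.
\end{proof}

\section{Space ideals}

\subsection{From operators to spaces}

We use two known results about $\mathscr L_\infty$ spaces. Recall that a space has the \emph{Schur property} if its weakly null sequences are norm null.

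\begin{theorem}\label{BPthm}
\begin{enumerate}[(i)]
\item \textup{(\cite{BP}, \cite[Theorem 3.1]{LA})} Every infinite dimensional Banach space $N$ embeds isometrically in an $\mathscr L_\infty$ space $L$ of the same density such that $L/N$ has the Schur property.
\item \textup{(\cite{LR})} If $L$ is an $\mathscr L_\infty$ space, then $L^{**}$ is injective.
\end{enumerate}
\end{theorem}

An injective space is complemented in some $\ell_\infty(\Gamma)$, and the Dunford-Pettis property passes to complemented subspaces and to preduals. So in $(ii)$, $L^*$ has the Dunford-Pettis property.

\begin{proof}[Proof of Theorem \ref{B}]
Choose a surjection $\pi:\ell_1(\Gamma)\to Z$ with infinite dimensional kernel, taking $\Gamma$ countable if $Z$ is separable. Let $P=Y\oplus_1\ell_1(\Gamma)$, define $p:P\to Z$ by $p(y,u)=Ay+\pi u$, and let $N=\ker p$. Take $L\supset N$ as in Theorem \ref{BPthm}$(i)$, and form the push-out
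$$X=(P\oplus_1L)/\{(v,-v):v\in N\}.$$
The natural maps from $P$ and $L$ into $X$ are isometric embeddings, and we regard them as inclusions. Then $X=P+L$ and $P\cap L=N$. Hence $X/P$ is isomorphic to $L/N$. The formula $q(v+l)=pv$, for $v\in P$ and $l\in L$, defines a bounded surjection $q:X\to Z$ with kernel $L$ and with $q|_Y=A$. If $Y$ and $Z$ are separable, so is $X$.

$(i)$ Let $(x_n)\subset X$ be weakly null. Since $X/P$ has the Schur property, there are $(y_n,u_n)\in P$ with $\|x_n-(y_n,u_n)\|\to0$. Then $(u_n)$ is weakly null in $\ell_1(\Gamma)$, and so it is norm null. Thus $\|x_n-y_n\|\to0$. By Proposition \ref{ord}$(ii)$, the sequences $(x_n)$ and $(y_n)$ have the same order.

$(ii)$ Since $A$ factors through $X$, membership of $X$ in $\sM_{\xi,\zeta}$ implies $A\in\fM_{\xi,\zeta}$. For the converse, use the injectivity of $L^{**}$ to extend the canonical map $L\to L^{**}$ to an operator $T:X\to L^{**}$. For $x^*\in X^*$, the functional
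$$x\mapsto x^*(x)-(Tx)(x^*|_L)$$
vanishes on $L$. Since $q^*$ is an isomorphism of $Z^*$ onto $L^\perp$, there is a bounded linear map $R:X^*\to Z^*$ such that
\begin{equation}\label{split}
x^*(x)=(Rx^*)(qx)+(Tx)(x^*|_L)\qquad(x\in X,\ x^*\in X^*).
\end{equation}

Suppose $A\in\fM_{\xi,\zeta}$, $(x_n)\subset X$ is $\xi$-weakly null, and $(x_n^*)\subset X^*$ is $\zeta$-weakly null. The sequences $(x_n^*|_L)\subset L^*$ and $(Tx_n)\subset L^{**}$ are weakly null. Therefore $(Tx_n)(x_n^*|_L)\to0$, by the Dunford-Pettis property of $L^*$. Take $(y_n)$ as in $(i)$. It is $\xi$-weakly null and $(Rx_n^*)$ is $\zeta$-weakly null, so $(Rx_n^*)(Ay_n)\to0$. Since $\|qx_n-Ay_n\|\to0$, equation \eqref{split} gives $x_n^*(x_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Given an upper set $U$, apply Theorem \ref{B} to the finite direct sum of the operators $A_{\alpha,\beta}$ over the corners of $U$. By Theorem \ref{quad}, the resulting separable space has $\Delta(X)=U$. Taking $U=Q(\alpha,\beta)$ and using \eqref{d1} gives $X_{\alpha,\beta}$. If $\xi<\xi'$, then $X_{\xi+1,1}$ lies in $\sM_{\xi,\zeta}$ and not in $\sM_{\xi',\zeta'}$. If $\zeta<\zeta'$, the same is true of $X_{1,\zeta+1}$.
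\end{proof}

\begin{rem}
These examples cannot in general be reflexive. A space $X$ not containing $\ell_1$ lies in $\sM_{\omega_1,\zeta}$ if and only if $X^*\in\sG_{\zeta,0}$ \cite[Theorem 4.3]{C}. The least $\zeta$ for which this fails is a power of $\omega$ \cite{CN}. So if $\beta$ is not a power of $\omega$, every space with $\Delta(X)=Q(\alpha,\beta)$ contains $\ell_1$.
\end{rem}

\subsection{Hereditary properties}

We quote two results. The first is stated in \cite{C} for seminormalized sequences and $c_0^\zeta$-spreading models. The form below is equivalent, because a weakly null sequence has a subsequence which is either absolutely summable or seminormalized and basic.

\begin{theorem}[{\cite[Proposition 4.1 and Theorem 4.11]{C}}]\label{Cher}
Let $0<\xi,\zeta\leqslant\omega_1$.
\begin{enumerate}[(i)]
\item $X$ is hereditarily $\sM_{\xi,\zeta}$ if and only if every $\xi$-weakly null sequence in $X$ has a subsequence with an upper $c_0^\zeta$ estimate.
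\item If $\delta<\omega_1$ and $X$ is hereditarily $\sM_{\xi,\omega^\delta+1}$, then $X$ is hereditarily $\sM_{\xi,\mu}$ for all $0<\mu<\omega^{\delta+1}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{her}
The equivalence \eqref{d3} holds, and $h(X_1\oplus X_2)=\min\{h(X_1),h(X_2)\}$ for all Banach spaces $X_1,X_2$. If $X$ and $Y$ are as in Theorem \ref{B}, then $\Omega(X)=\Omega(Y)$ and $h(X)=h(Y)$.
\end{lemma}

\begin{proof}
A sequence with order in $[2,\xi]$ has a subsequence which is an $\ell_1^1$-spreading model. No further subsequence has an upper $c_0^\zeta$ estimate, so $X$ is not hereditarily $\sM_{\xi,\zeta}$. If there is no such sequence, the $\xi$-weakly null sequences in $X$ are just the $1$-weakly null ones. By Theorem \ref{Cher}$(i)$, $X$ is then hereditarily $\sM_{\xi,\zeta}$ exactly when it is hereditarily $\sM_{1,\zeta}$, that is, when $\zeta<h(X)$. This proves \eqref{d3}.

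The remaining claims follow from Theorem \ref{Cher}$(i)$ and Theorem \ref{B}$(i)$. Indeed, upper $c_0^\zeta$ estimates are preserved by sums and by absolutely summable perturbations, and orders are preserved by norm null perturbations.
\end{proof}

\begin{lemma}\label{hinf}
Every $\ell_1$ sum $X$ of Schreier spaces has $h(X)=\infty$. Consequently the same holds for every $\ell_1$ sum of spaces $W_\xi$.
\end{lemma}

\begin{proof}
Let $(x_n)\subset X$ be $1$-weakly null. After passing to a subsequence, we may assume that $c_i=\lim_n\|P_ix_n\|$ exists for every $i$. Then $\sum_ic_i<\infty$.

Fix $i$, and let $X_\eta$ be the $i^{\text{th}}$ summand. By Theorem \ref{sch}, $\|P_ix_n\|_\gamma\to0$ for every $\gamma<\eta$. If $\eta>0$ and $m\in\nn$, there is $\gamma<\eta$ such that each $F\in\cS_\eta$ with $\min F\leqslant m$ is a union of at most $m$ members of $\cS_\gamma$. Hence $\|FP_ix_n\|_{\ell_1}\to0$ uniformly over these sets $F$. This last conclusion is also true if $\eta=0$. It follows, first for finitely supported $u$ and then for all $u\in X_\eta$, that
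$$\limsup_n\|u+P_ix_n\|_\eta\leqslant\max\{\|u\|_\eta,c_i\}.$$

For $x\in X$, put $\phi(x)=\sum_i\max\{\|P_ix\|,c_i\}\geqslant\|x\|$. Since $(x_n)$ has uniformly small tails, we obtain $\limsup_n\phi(x+x_n)\leqslant\phi(x)$ for every $x$. So we may recursively choose $n_1<n_2<\ldots$ such that $\phi(\sum_{k\in F}x_{n_k})<\phi(0)+1$ for every finite $F$. By convexity, this subsequence has an upper $c_0^{\omega_1}$ estimate. The second statement follows because $W_\xi$ embeds isometrically in an $\ell_1$ sum of Schreier spaces.
\end{proof}

We next construct spaces with prescribed countable values of $h$. Fix $\lambda=\omega^\delta$ and the families $\cG_k,\cH$ of Lemma \ref{G}. Let $V_\cH$ be the closed span of the coordinate functionals in $X_\cH^*$.

\begin{lemma}\label{block}
Let $(x_n)$ be a weakly null sequence in the unit ball of $V_\cH$, with $x_n$ supported on $I_n$, where $I_1<I_2<\ldots$.
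\begin{enumerate}[(i)]
\item For every $\ee>0$ there is $k\in\nn$ such that $|y(x_n)|\leqslant\ee\|y\|_\cH+k\|y\|_{\cG_k}$ for all $n\in\nn$ and $y\in c_{00}$.
\item Some subsequence of $(x_n)$ has an upper $c_0^\lambda$ estimate.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose this fails for $\ee$. By restricting and normalizing, we find for each $k$ an index $n_k$ and a vector $y_k$ supported on $I_{n_k}$ with
$$\|y_k\|_\cH=1,\qquad |y_k(x_{n_k})|>\ee,\qquad \|y_k\|_{\cG_k}<1/k.$$
The first and last conditions force $|I_{n_k}|>k$, so $n_k\to\infty$. Choose $k_1<k_2<\ldots$ such that the indices $n_{k_j}$ strictly increase and $k_{j+1}\geqslant\max\{2^{j+1},\max I_{n_{k_j}}\}$. If $F\in\cH$ meets $I_{n_{k_j}}$ and $i>j$, then $F\in\cG_{k_i}$, and so $\|Fy_{k_i}\|_{\ell_1}<2^{-i}$. Therefore the coordinatewise sum $y=\sum_jy_{k_j}$ has $\|y\|_\cH\leqslant2$. It defines a member of $V_\cH^*$ with $|y(x_{n_{k_j}})|>\ee$ for all $j$, contradicting weak nullity.

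$(ii)$ Let $k_j$ be given by $(i)$ for $\ee=2^{-j}$. Choose $m_1<m_2<\ldots$ with $m_j\geqslant k_j$ and $k_j2^{k_j-m_j}\leqslant2^{-j}$. We claim that for all $n,r\in\nn$ and $y\in c_{00}$,
\begin{equation}\label{layer}
|y(x_n)|\leqslant2^{-r}\|y\|_\cH+5\sum_{j=1}^r2^{-j}\|y\|_{\cG_{m_j}}.
\end{equation}
By Lemma \ref{G}$(iii)$, there are $E_j\in\cG_{m_j}$ with $k_j\|y-E_jy\|_{\cG_{k_j}}\leqslant2^{-j}\|y\|_{\cG_{m_j}}$. If $z$ is the restriction of $y$ to a set disjoint from $E_j$, then $(i)$ gives
$$|z(x_n)|\leqslant2^{-j}\bigl(\|z\|_\cH+\|y\|_{\cG_{m_j}}\bigr).$$
Now split $y$ into the following pieces.
\begin{itemize}
\item The restriction to $E_1$ contributes at most $\|E_1y\|_{\ell_1}\leqslant\|y\|_{\cG_{m_1}}$.
\item For $1\leqslant j<r$, the restriction $z$ to $E_{j+1}\setminus(E_1\cup\ldots\cup E_j)$ has $\|z\|_\cH\leqslant\|z\|_{\ell_1}\leqslant\|y\|_{\cG_{m_{j+1}}}$. So it contributes at most $2^{1-j}\|y\|_{\cG_{m_{j+1}}}$.
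\item The remainder contributes at most $2^{-r}(\|y\|_\cH+\|y\|_{\cG_{m_r}})$.
\end{itemize}
Adding these estimates proves \eqref{layer}.

Since \eqref{layer} holds for every $n$ and $r$, we may pass to a subsequence and assume that $\min I_n>m_n$. Fix $G\in\cS_\lambda$ and $y\in c_{00}$. Applying \eqref{layer} to $I_ny$ with $r=n$ and summing, we get
$$\sum_{n\in G}|y(x_n)|\leqslant\|y\|_\cH+5\sum_{j=1}^\infty2^{-j}\sum_{n\in G,\ n\geqslant j}\|I_ny\|_{\cG_{m_j}}.$$
Fix $j$ such that $G'=G\cap[j,\infty)$ is non-empty, and let $l=\min G'$. Then $G'\in\cR_l$ and $j\leqslant l\leqslant m_l$. By Lemma \ref{G}$(ii)$, any union of sets $F_n\subset I_n$, $n\in G'$, taken from $\cG_{m_j}$ lies in $\cG_{m_l+1}$. All elements of this union are at least $m_l+1$, so it lies in $\cH$. Each inner sum is thus at most $\|y\|_\cH$, and $\sum_{n\in G}|y(x_n)|\leqslant6\|y\|_\cH$. This is the required estimate.
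\end{proof}

For $0<\beta<\omega_1$, let $\beta^\flat$ be the largest ordinal not exceeding $\beta$ which has the form $\omega^\delta$ or $\omega^\delta+1$.

\begin{theorem}\label{Y}
For every $0<\beta<\omega_1$ there are a separable space $Y_\beta$ and an operator $T_\beta$ from $Y_\beta$ to a separable space such that
$$\Omega(Y_\beta)=\{0,1\},\qquad h(Y_\beta)=\beta^\flat,\qquad \Delta(T_\beta)=Q(1,\beta).$$
\end{theorem}

\begin{proof}
Let $\lambda=\omega^\delta$ satisfy $\lambda\leqslant\beta<\omega^{\delta+1}$. We use throughout that a weakly null sequence in a space with a basis has a subsequence which is an absolutely summable perturbation of a weakly null block sequence.

Case $1$: $\beta=1$. Take the identity of $\ell_2$.

Case $2$: $\beta=\lambda>1$. Let $Y_\beta$ be the space $V$ of the system $(\cG_k,2^{-k})_{k\geqslant1}$, and let $T_\beta$ be its identity. If $G\in\cS_{\lambda_l}$ and $I_1<I_2<\ldots$, Lemma \ref{G}$(ii)$ gives $\sum_{n\in G}\|I_ny\|_{\cG_k}\leqslant\|y\|_{\cG_{k+l}}$. In the norm of the system, therefore,
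$$\sum_{n\in G}\|I_ny\|\leqslant2^l\|y\|.$$
By duality, every bounded block sequence in $Y_\beta$ has an upper $c_0^{\lambda_l}$ estimate for every $l$. By Theorem \ref{Cher}$(i)$, $Y_\beta$ is hereditarily $\sM_{\omega_1,\zeta}$ for all $0<\zeta<\lambda$. Its basis has order $1$, and the biorthogonal sequence $(e_n)$ is $\lambda$-weakly null by Lemma \ref{sys}$(i)$. So $Y_\beta\notin\sM_{1,\lambda}$. Together with \eqref{d3}, this gives all three conclusions.

Case $3$: $\beta>\lambda$. Let $Y_\beta=V_\cH$. By Lemma \ref{block}$(ii)$, it is hereditarily $\sM_{\omega_1,\lambda}$. Its basis has order $1$, since $\cS_\lambda\subset\cH$. The biorthogonal sequence is $(\lambda+1)$-weakly null, since $CB(\cH)\leqslant\omega^{\lambda+1}$. Hence $\Omega(Y_\beta)=\{0,1\}$ and $h(Y_\beta)=\lambda+1=\beta^\flat$.

Consider a system consisting of $\cH$ and the families $\cS_\zeta[\cG_k]$, for $1\leqslant\zeta<\beta$ and $k\in\nn$. Let $V$ and $\widehat W=V^*$ be its spaces. The norm of $\widehat W$ dominates $\|\cdot\|_\cH$, so the formal identity $T_\beta:V_\cH\to V$ is bounded. The index of $\cS_\zeta[\cG_k]$ is $\kappa\omega^\zeta+1$ for some $0<\kappa<\omega^\lambda$. Here $\kappa\omega^\zeta<\omega^\lambda$ if $\zeta<\lambda$, and $\kappa\omega^\zeta=\omega^\zeta$ if $\zeta\geqslant\lambda$. Every family in the system thus has index at most $\omega^\beta$. By Lemma \ref{sys}$(i)$, $(e_n)$ is $\beta$-weakly null in $V^*$, and so $(1,\beta)\in\Delta(T_\beta)$.

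It remains to show that $T_\beta\in\fM_{\omega_1,\zeta}$ for $1\leqslant\zeta<\beta$. It is enough to consider a sequence $(x_n)$ as in Lemma \ref{block} and a $\zeta$-weakly null $(y_n)\subset\widehat W$. Given $\ee>0$, choose $k$ by Lemma \ref{block}$(i)$. Then
$$|y_n(T_\beta x_n)|=|(I_ny_n)(x_n)|\leqslant\ee\sup_m\|y_m\|_\cH+k\|I_ny_n\|_{\cG_k}.$$
The last term tends to zero by Lemma \ref{sys}$(ii)$. As $\ee$ is arbitrary, $y_n(T_\beta x_n)\to0$.
\end{proof}

\subsection{Classification of space ideals}

\begin{proof}[Proof of Theorem \ref{Cthm}]
We first check that the invariants of a Banach space $X$ satisfy the four conditions.

$(i)$ Clearly $0\in\Omega(X)$. Let $\xi=\sup_k\xi_k$, where $\xi_k\in\Omega(X)$, and let $(x_n^k)_n$ be a sequence of order $\xi_k$ in the unit ball. Arrange all of the vectors $x_n^k/k$ in a single sequence which contains each row $(x_n^k/k)_n$ as a subsequence. This sequence is weakly null and has order at least $\xi$. A subsequence which is bounded away from zero meets only finitely many rows, so it has a further subsequence within one row. Such a subsequence is therefore not an $\ell_1^\xi$-spreading model. Thus the order is exactly $\xi$, and $\xi\in\Omega(X)$.

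Next suppose that $\gamma+\tau\in\Omega(X)$ and $\tau>0$. For each $\zeta<\tau$ we have $X\notin\sG_{\gamma+\tau,\gamma+\zeta}$, so $X\notin\sG_{\tau,\zeta}$ by Proposition \ref{add}. Hence $\Omega(X)$ meets $(\zeta,\tau]$ for every $\zeta<\tau$. The preceding paragraph gives $\tau\in\Omega(X)$.

$(ii)$ Let $(\alpha,\beta)$ be a corner of $\Delta(X)$, and take two sequences witnessing $X\notin\sM_{\alpha,\beta}$. Their orders form a member of $\Delta(X)$ lying below $(\alpha,\beta)$. By minimality, these orders are $\alpha$ and $\beta$.

$(iii)$ If $1\notin\Omega(X)$, all $1$-weakly null sequences in $X$ are norm null, so $h(X)=\infty$. The restriction on the form of $h(X)$ is Theorem \ref{Cher}$(ii)$.

$(iv)$ This is immediate from the definition of $h(X)$.

Now suppose that $\Omega,U,h$ satisfy $(i)$--$(iv)$. Let $A:Y\to Z$ be the direct sum of the following finitely many operators:
\begin{enumerate}[(a)]
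\item the zero map from $(\oplus_{0<\xi\in\Omega}W_\xi)_{\ell_1}$ to $\{0\}$,
\item the zero map from $Y_h$ to $\{0\}$, if $h\neq\infty$,
\item $A_{\alpha,\beta}$, for each corner $(\alpha,\beta)$ of $U$ with $\alpha\geqslant2$,
\item $T_\beta$, if $U$ has a corner of the form $(1,\beta)$.
\end{enumerate}
By Theorems \ref{quad} and \ref{Y}, $\Delta(A)=U$.

Up to isomorphism, $Y$ is an $\ell_1$ sum of spaces $W_\xi$ with $\xi\in\Omega$ and of at most two spaces $Y_\beta$. The latter occur only if $1\in\Omega$. By Proposition \ref{W}, Theorem \ref{Y}, and condition $(i)$, every order occurring in a summand lies in $\Omega$. Lemma \ref{sum} and condition $(i)$ give $\Omega(Y)\subset\Omega$. The bases of the spaces in (a) give the reverse inclusion.

By Lemma \ref{hinf}, the invariant $h(\cdot)$ equals $\infty$ on the domains in (a) and (c). On the domain in (b) it equals $h^\flat=h$. On the domain in (d) it equals $\beta^\flat$, which is at least $h$ by $(iii)$ and $(iv)$. Lemma \ref{her} now gives $h(Y)=h$.

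Let $X$ be obtained from $A$ by Theorem \ref{B}. Then $\Delta(X)=U$, and Lemma \ref{her} gives $\Omega(X)=\Omega$ and $h(X)=h$. If $\Omega$ is countable, then $Y$ and $Z$ are separable, and so is $X$.
\end{proof}

In particular, we can decide every inclusion between two of the classes $\sG_{\xi,\zeta}$.

\begin{corollary}
Let $0\leqslant\zeta<\xi\leqslant\omega_1$ and $0\leqslant\zeta'<\xi'\leqslant\omega_1$. Then $\sG_{\xi,\zeta}\subset\sG_{\xi',\zeta'}$ if and only if every countable ordinal in $(\zeta',\xi']$ has a tail in $(\zeta,\xi]$.
\end{corollary}

\begin{proof}
The condition is sufficient by \eqref{d2}, because $\Omega(X)$ contains the tails of its members. If a countable $\eta\in(\zeta',\xi']$ has no tail in $(\zeta,\xi]$, then Proposition \ref{W} shows that $W_\eta$ lies in $\sG_{\xi,\zeta}$ and not in $\sG_{\xi',\zeta'}$.
\end{proof}

\end{document}
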